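\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A second order lower bound for dilute Bose gases\\ by weighted localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, entirely in position space, of the Brietzke--Fournais--Solovej bound
$e(\rho)\geq 4\pi a\rho^2\big(1-C\sqrt{\rho a^3}-C\rho aR^2\big)$
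for bosons with a non-negative radial interaction of range $R$ and scattering length $a$. Hard cores are included, the constant is universal, and the last error term improves to $C(\rho aR^2)^{3/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider $N$ bosons in the cube $\Lambda=[-L/2,L/2]^3$, with a pair potential $v\geq0$ and Hamiltonian
\begin{equation}
H_N=\sum_{i=1}^N-\Delta_i+\sum_{i<j}v(x_i-x_j).
\end{equation}
Let $E_0(N,\Lambda)$ be the infimum of its quadratic form over normalized, symmetric $\Psi\in H^1_0(\Lambda^N)$. The quantity to be estimated is the \emph{ground state energy density}
\begin{equation}
e(\rho)=\lim_{L\to\infty,\ N/L^3\to\rho}\frac{E_0(N,\Lambda)}{L^3}.
\end{equation}
The limit may be read as a $\liminf$ throughout. We write $a=a(v)$ for the \emph{scattering length}, which is recalled in Section~\ref{sec:scattering}.

\begin{theorem}\label{thm:main}
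Let $v:\R^3\to[0,+\infty]$ be radial and measurable, and suppose that it vanishes for $|x|>R$. Then, for every $\rho>0$ and with a universal constant $C\geq1$,
\begin{equation}\label{eq:main}
e(\rho)\geq4\pi a\rho^2\Big(1-C\big(\sqrt{\rho a^3}+(\rho aR^2)^{3/2}\big)\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:BFS}
e(\rho)\geq4\pi a\rho^2\Big(1-C\big(\sqrt{\rho a^3}+\rho aR^2\big)\Big).
\end{equation}
\end{theorem}

Inequality \eqref{eq:BFS} is the main theorem of Brietzke, Fournais and Solovej \cite{BFS}. It follows from \eqref{eq:main} when $\rho aR^2\leq1$, and from $e(\rho)\geq0$ otherwise.

\begin{remark}
Hard spheres have $R=a$. For them the theorem gives $e(\rho)\geq4\pi a\rho^2(1-2C\sqrt{\rho a^3})$.
\end{remark}

The leading term $4\pi a\rho^2$ was established by Dyson \cite{Dyson} as an upper bound and by Lieb and Yngvason \cite{LY} as a lower bound. The error $\sqrt{\rho a^3}$ has the order of the correction in the Lee--Huang--Yang formula \cite{LHY},
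\begin{equation}\label{eq:LHY}
e(\rho)=4\pi a\rho^2\Big(1+\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}+o\big(\sqrt{\rho a^3}\big)\Big).
\end{equation}
The lower bound in \eqref{eq:LHY} is due to Fournais and Solovej \cite{FS1,FS2}, with later proofs through Neumann boxes in \cite{HHNST,FJGMOT}. The upper bound was proved in \cite{YY} for regular potentials and in \cite{BBCOS} for hard spheres. These works identify the coefficient of the correction, which takes much longer arguments and is not attempted here. See \cite{Sabin} for a survey.

To prove \eqref{eq:BFS} one localizes to a region whose size is a small multiple of $(\rho a)^{-1/2}$. On a torus of this size there are short proofs of the corresponding energy bound \cite{NNRT,Hainzl}, but periodic boxes do not directly bound the large system from below. Neumann boxes do, but at this scale their boundary costs a logarithm, as found by Boccato and Seiringer \cite{BoS}. The logarithm is avoided in \cite{BFS} (see also \cite{Fournais}) by constructing a non-local kinetic energy for the box through estimates in Fourier space. The box Hamiltonian is then second quantized and treated by Bogoliubov's method.

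We localize differently. As in \cite{Dyson}, assign to particle $i$ the energy density
\[
|\nabla_i\Psi|^2+\frac12\sum_{j\neq i}v(x_i-x_j)|\Psi|^2 .
\]
We multiply this whole expression by a weight $w(x_i)$ that is supported in a ball and vanishes quadratically at its boundary. Averaging over the position of the ball returns the energy exactly. Since both terms carry the same weight, the usual scattering solution still applies. Since $w$ and $\nabla w$ vanish on the sphere, we can integrate by parts twice without boundary terms. Finally, the weighted Dirichlet form still has a gap above the constants. The energy in the ball can then be bounded by completing two squares. No Fourier transform, Fock space, cubic term or Bogoliubov integral appears.

To our knowledge this localization, with the one-body inequality of Lemma~\ref{lem:kinetic}, is new. The other ideas have earlier sources.
\begin{itemize}
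\item Averaging over translations goes back to \cite{CLY,LS}, and the use of superadditivity to \cite{LY}.
\item The length scale, the chemical potential, and the absorption of linear terms by a square in the particle number follow \cite{BFS}.
\item The square in the potential energy is that of Nam, Napi\'orkowski, Ricaud and Triay \cite{NNRT}, itself a variant of one in \cite{BFS}.
\item The square in the kinetic energy is a position space version of the modified annihilation operators of Brooks \cite{Brooks} and of Brennecke, Brooks, Caraci and Oldenburg \cite{BBCO}.
\item The gap is a case of the improved Poincar\'e inequality \cite{BoasStraube,Hurri}. Other Poincar\'e-type localizations for Bose gases appear in \cite{CLN,Junge}.
\end{itemize}
We prove everything we need from this list. The only outside inputs are the existence of the scattering solution and textbook analysis: Newton's theorem, Young's inequality and the ordinary Poincar\'e inequality in a ball.

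\paragraph{Notation.}
Wave functions are taken real, which does not change $E_0(N,\Lambda)$. The letter $C$ stands for universal constants that may change from line to line. An integral with no indicated domain extends over $\R^3$.

\paragraph{Organization of the paper.}
Sections~\ref{sec:bounded} and \ref{sec:scattering} reduce the theorem to bounded potentials and collect facts on scattering. Section~\ref{sec:loc} contains the localization. In Section~\ref{sec:ball} we state the bound for a single ball, deduce the main result from it, and complete the first square. The second square is completed in Section~\ref{sec:kinetic}, and Section~\ref{sec:final} combines the two.

\section{The result for bounded potentials}\label{sec:bounded}

None of our estimates involves the size of $v$, so we may work under the following assumption.

\begin{assumption}\label{ass:v}
The function $v\geq0$ is radial, measurable and bounded, and it vanishes for $|x|>R$.
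\end{assumption}

\begin{theorem}\label{thm:bounded}
Inequality \eqref{eq:main} holds, with one universal constant, for all $v$ that satisfy Assumption~\ref{ass:v}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $v$ by $v_k=\min\{v,k\}$ can only lower $e(\rho)$. Apply Theorem~\ref{thm:bounded} to $v_k$ and let $k\to\infty$. By Lemma~\ref{lem:approx} below, $a(v_k)\to a(v)$.
\end{proof}

\section{The scattering length}\label{sec:scattering}

\begin{definition}
Let $v$ be as in Theorem~\ref{thm:main} and let $R'>R$. The number $a=a(v)\in[0,R]$, which does not depend on $R'$, is determined by
\begin{equation}\label{eq:defa}
\frac{4\pi a}{1-a/R'}=\inf\Big\{\int_{|x|<R'}\Big(|\nabla\varphi|^2+\frac12v\varphi^2\Big)\ :\ \varphi\in H^1,\ \varphi=1\text{ on }|x|=R'\Big\}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:approx}
With $v_k=\min\{v,k\}$ we have $a(v_k)\to a(v)$.
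\end{lemma}

\begin{proof}
Let $I_k$ and $I$ be the infima in \eqref{eq:defa} for $v_k$ and $v$. The sequence $I_k$ is non-decreasing and $I_k\leq I<\infty$. The minimizers for $v_k$ are therefore bounded in $H^1$, and a subsequence converges weakly to an admissible $\varphi$. For fixed $m$ we have $v_m\leq v_k$ when $k\geq m$, so weak lower semicontinuity gives
\[
\int_{|x|<R'}\Big(|\nabla\varphi|^2+\frac12v_m\varphi^2\Big)\leq\lim_kI_k .
\]
Monotone convergence in $m$ yields $I\leq\lim_kI_k$.
\end{proof}

From now on Assumption~\ref{ass:v} is in force. By \cite[Appendix C]{LSSY} there is a radial solution $0\leq f\leq1$ of $-\Delta f+\frac12vf=0$ with $f(x)=1-a/|x|$ for $|x|>R$. Put
\[
\omega=1-f,\qquad g=vf .
\]
The function $g\geq0$ is radial, bounded and supported in $\{|x|\leq R\}$, and
\begin{equation}\label{eq:scat}
-2\Delta\omega=g,\qquad\int g=8\pi a .
\end{equation}
Thus $\omega=g*(8\pi|x|)^{-1}$ belongs to $C^1\cap H^2_{\rm loc}$, and Newton's theorem gives
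\begin{equation}\label{eq:newton}
0\leq\omega(x)\leq\frac a{|x|},\qquad|\nabla\omega(x)|\leq\frac a{|x|^2}.
\end{equation}
An integration by parts shows that
\begin{equation}\label{eq:4pia}
\int|\nabla\omega|^2+\frac12\int vf^2=\frac12\int g\omega+\frac12\int gf=4\pi a .
\end{equation}

\section{Reduction to a small ball}\label{sec:loc}

\subsection{The weight and the localized energy}

Let $B$ be the ball of volume $1$ centered at the origin, and let $r<1$ be its radius. The unit of length will be chosen in Section~\ref{sec:ball} so that $\rho a$ is a small constant. Define
\begin{equation}
\chi(x)=\big(1-|x|^2/r^2\big)_+,\qquad w=\frac{\chi^2}{\int\chi^2}.
\end{equation}
Then $\int w=1$, both $w$ and $\nabla w$ vanish on $\partial B$, and in $B$ we have
\begin{equation}\label{eq:w}
|\nabla w|^2\leq Cw,\qquad|\Delta w|\leq C,\qquad w(x)\leq C\dist(x,\partial B)^2 .
\end{equation}

The chemical potential in the ball will be $\rho W$, where
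\begin{equation}\label{eq:defW}
W(x)=\frac12\int_B\big(w(x)+w(y)\big)g(x-y)\,dy\quad\text{for }x\in B,
\end{equation}
and $W=0$ outside $B$. Its integral is
\[
\lambda:=\int W=\int_B\int_Bw(x)g(x-y)\,dy\,dx .
\]
We have
\begin{equation}\label{eq:W}
0\leq W\leq Ca,\qquad0\leq8\pi a-\lambda\leq CaR^3 .
\end{equation}
Indeed, $\int_Bg(x-y)\,dy\leq8\pi a$, with equality for $x\in B$ unless $\dist(x,\partial B)\leq R$. This boundary layer has volume at most $CR$, and $w\leq CR^2$ on it.

For symmetric $\Psi\in H^1(B^n)$, with no boundary condition, let
\begin{equation}\label{eq:En}
\cE_n(\Psi)=\sum_{i=1}^n\int_{B^n}\Big[w(x_i)\Big(|\nabla_i\Psi|^2+\frac12\sum_{j\neq i}v(x_i-x_j)\Psi^2\Big)-\rho W(x_i)\Psi^2\Big].
\end{equation}
Let $F_n$ be the infimum of $\cE_n$ over normalized $\Psi$, and put $F_0=0$. These numbers are superadditive:
\begin{equation}\label{eq:super}
F_{n+m}\geq F_n+F_m .
\end{equation}
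To see this, drop the non-negative interaction between the first $n$ and the last $m$ particles, and estimate each group with the variables of the other held fixed.

\subsection{Averaging over the position of the ball}

\begin{theorem}\label{thm:sliding}
We have $e(\rho)\geq\lambda\rho^2+\inf_{n\geq0}F_n$.
\end{theorem}

\begin{proof}
Let $\Psi\in H_0^1(\Lambda^N)$ be normalized and symmetric, and extend it by zero. For $z\in\R^3$ put
\[
J(z)=\sum_{i=1}^N\int_{\R^{3N}}\Big[w(x_i-z)\Big(|\nabla_i\Psi|^2+\frac12\sum_{j\neq i}v(x_i-x_j)\Psi^2\Big)-\rho W(x_i-z)\Psi^2\Big].
\]
Then $\int J=\langle\Psi,H_N\Psi\rangle-\lambda\rho N$, and $J$ vanishes outside $\Lambda+B$.

Fix $z$ and partition $\R^{3N}$ according to the set $S=\{i:x_i\in z+B\}$. On the piece labelled $S$ only the terms with $i\in S$ are present. Drop the interactions with $j\notin S$ and freeze the variables $x_j$, $j\notin S$. What remains is a translate of $\cE_{|S|}$, evaluated on a symmetric function. The piece therefore contributes at least $F_{|S|}$ times the integral of $\Psi^2$ over it. Summing over $S$ gives $J(z)\geq\inf_nF_n$, and hence
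\[
\langle\Psi,H_N\Psi\rangle\geq\lambda\rho N+|\Lambda+B|\inf_nF_n .
\]
Divide by $L^3$ and take the limit.
\end{proof}

\section{Energy in the ball}\label{sec:ball}

\begin{theorem}\label{thm:ball}
There is a universal $\eps\in(0,1]$ such that, for all $\rho>0$ and all integers $n\geq0$ with $na\leq\eps$,
\begin{equation}\label{eq:ball}
F_n\geq2\pi a(n-\rho)^2-4\pi a\rho^2-Ca(n+n^2R^3).
\end{equation}
\end{theorem}

The proof is completed in Section~\ref{sec:final}. We first show that it implies the main result.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We may assume $a>0$. The change of scale $v\mapsto\ell^2v(\ell\,\cdot)$, $\rho\mapsto\ell^3\rho$ divides $a$ and $R$ by $\ell$ and multiplies both sides of \eqref{eq:main} by $\ell^5$. We may therefore assume that $\rho a=\eps/4$. Put
\[
\delta=C_1(\rho^{-1}+R^3)=C_1(4/\eps)^{3/2}\big(\sqrt{\rho a^3}+(\rho aR^2)^{3/2}\big).
\]
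If the universal constant $C_1\geq1$ is large enough, \eqref{eq:W} and \eqref{eq:ball} give $\lambda\geq8\pi a(1-\delta)$ and
\begin{equation}\label{eq:Fn}
F_n\geq2\pi a(n-\rho)^2-4\pi a\rho^2(1+\delta)\qquad\text{for }0\leq n\leq4\rho .
\end{equation}
It suffices to show that $e(\rho)\geq4\pi a\rho^2(1-3\delta)$, which is trivial if $\delta\geq1$.

If $\delta<1$ then $\rho>1$, so there is an integer $m\in[3\rho,4\rho]$. By \eqref{eq:Fn} we have $F_m\geq0$, and so $F_{n+m}\geq F_n$ for every $n$ by \eqref{eq:super}. Hence $\inf_nF_n=\min_{n<m}F_n\geq-4\pi a\rho^2(1+\delta)$. Theorem~\ref{thm:sliding} now gives
\[
e(\rho)\geq8\pi a\rho^2(1-\delta)-4\pi a\rho^2(1+\delta)=4\pi a\rho^2(1-3\delta).\qedhere
\]
\end{proof}

\subsection{Excitations and pair correlations}

Let $P\varphi=\int_B\varphi$ be the orthogonal projection onto the constants in $L^2(B)$, and let $Q=1-P$. On $L^2(B^n)$ we write $P_j,Q_j$ for these projections in the variable $x_j$. We also abbreviate $w_1=w(x_1)$, $W_1=W(x_1)$, $\omega_{1j}=\omega(x_1-x_j)$, and so on.

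Fix $n\geq1$ and a normalized, symmetric $\Psi\in H^1(B^n)$, and define
\begin{equation}\label{eq:eta}
u=Q_1\Psi,\qquad q=\|u\|,\qquad\eta=\sum_{j=2}^nQ_j\,\omega_{1j}P_1P_j\Psi .
\end{equation}
Thus $q^2$ is the fraction of particles outside the constant state. One should think of $-\eta$ as the part of $u$ produced by two-body scattering. Since $P_1P_j\Psi$ does not depend on $x_1$, derivatives of $\eta$ in $x_1$ fall on $\omega$ only.

\begin{lemma}[Size of the correlations]\label{lem:eta}
We have
\begin{align}
\|\eta\|^2&\leq Cna^2+Cn^2a^2q^2,\label{eq:eta0}\\
\int_{B^n}w_1|\nabla_1\eta|^2&\leq(n-1)\int|\nabla\omega|^2+Cn^2a^2q^2.\label{eq:eta1}
\end{align}
\end{lemma}

\begin{proof}
Both left sides have the form $\big\|\sum_{j\geq2}Q_jk_{1j}P_1P_j\Psi\big\|^2$ with $k_{1j}=k(x_1,x_j)$, where
\[
k(x,y)=\omega(x-y)\qquad\text{or}\qquad k(x,y)=\sqrt{w(x)}\,\nabla\omega(x-y).
\]
Expand the square. Each of the $n-1$ diagonal terms is at most $\int_{B^2}|k|^2$, because $P_1P_j\Psi$ has norm at most $1$ and depends on neither $x_1$ nor $x_j$. In the first case this integral is at most $Ca^2$, by \eqref{eq:newton}. In the second it is at most $\int|\nabla\omega|^2$, since $\int w=1$.

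Off-diagonal terms occur for $n\geq3$, and by symmetry they are all equal. Write $X=(x_4,\dots,x_n)$ and $P_1P_3Q_2\Psi=\varphi(x_2,X)$. By symmetry, $P_1P_2Q_3\Psi=\varphi(x_3,X)$ and $\|\varphi\|\leq q$. As $Q_3$ commutes with $k_{12}$ and $Q_2$ commutes with $k_{13}$,
\begin{align*}
\langle Q_2k_{12}P_1P_2\Psi,\,Q_3k_{13}P_1P_3\Psi\rangle
&=\langle k_{12}P_1P_2Q_3\Psi,\,k_{13}P_1P_3Q_2\Psi\rangle\\
&=\int_{B^{n-2}}\Big|\int_Bk(x_1,y)\varphi(y,X)\,dy\Big|^2dx_1\,dX .
\end{align*}
In both cases \eqref{eq:newton} gives $|k(x,y)|\leq Ca|x-y|^{-2}$ on $B\times B$. Since $|z|^{-2}$ is integrable over $\{|z|\leq2r\}$, Young's convolution inequality bounds the last expression by $Ca^2q^2$.
\end{proof}

\subsection{Estimate on the potential energy}

\begin{lemma}[The first square]\label{lem:potential}
We have
\begin{equation}\label{eq:potential}
\frac12\sum_{j=2}^n\int_{B^n}w_1v_{1j}\Psi^2\geq-2\int_{B^n}w_1u\,\Delta_1\eta+(n-1)\Big(\langle\Psi,W_1\Psi\rangle-\frac12\int vf^2-Caq^2\Big).
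\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish for $n=1$, so let $n\geq2$. Integrating the pointwise inequality
\[
w_1v_{12}\big(\Psi-f_{12}P_1P_2\Psi\big)^2\geq0
\]
and using $\int w=1$ and $\|P_1P_2\Psi\|\leq1$, we obtain
\begin{equation}\label{eq:square}
\frac12\int_{B^n}w_1v_{12}\Psi^2\geq\langle\Psi,w_1g_{12}P_1P_2\Psi\rangle-\frac12\int vf^2 .
\end{equation}
In the left entry of the inner product insert $1=Q_1Q_2+Q_1P_2+P_1Q_2+P_1P_2$.

By \eqref{eq:scat} we have $-2\Delta_1\eta=\sum_{j\geq2}Q_jg_{1j}P_1P_j\Psi$. Hence, by symmetry, the first of the four terms satisfies
\[
(n-1)\langle Q_1Q_2\Psi,w_1g_{12}P_1P_2\Psi\rangle=-2\int_{B^n}w_1u\,\Delta_1\eta .
\]
In the third term exchange $x_1$ and $x_2$. In the last three terms the variable $x_2$ can then be integrated out. By the definition \eqref{eq:defW} of $W$ and the identity $P_1W_1P_1=\lambda P_1$, their sum is
\begin{align*}
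&2\langle Q_1P_2\Psi,W_1P_1P_2\Psi\rangle+\langle P_1P_2\Psi,W_1P_1P_2\Psi\rangle\\
&\qquad=\langle P_2\Psi,W_1P_2\Psi\rangle-\langle Q_1P_2\Psi,W_1Q_1P_2\Psi\rangle\\
&\qquad=\langle\Psi,W_1\Psi\rangle-\langle Q_2\Psi,W_1Q_2\Psi\rangle-\langle Q_1P_2\Psi,W_1Q_1P_2\Psi\rangle .
\end{align*}
This is at least $\langle\Psi,W_1\Psi\rangle-Caq^2$, by \eqref{eq:W}. Multiplying \eqref{eq:square} by $n-1$ gives the claim.
\end{proof}

\section{Kinetic energy calculation}\label{sec:kinetic}

This section concerns functions of a single variable $x\in B$.

\begin{lemma}[The gap]\label{lem:gap}
For $\varphi\in H^1(B)$ we have $\|Q\varphi\|^2\leq C\int_Bw|\nabla\varphi|^2$.
\end{lemma}

\begin{proof}
Neither side changes when a constant is added to $\varphi$, so we may assume that $\varphi$ has mean zero on the smaller ball $B'=\{\chi>1/10\}$. In $B$ we have $\dv(\chi x)=5\chi-2$ and $|x|\leq1$. Integrating by parts,
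\[
\int_B(2-5\chi)\varphi^2=2\int_B\chi\varphi\,x\cdot\nabla\varphi\leq\int_B\varphi^2+\int_B\chi^2|\nabla\varphi|^2 .
\]
Since $5\chi\leq1/2$ outside $B'$ and $\chi\leq1$ everywhere, it follows that
\[
\frac12\int_B\varphi^2\leq5\int_{B'}\varphi^2+\int_B\chi^2|\nabla\varphi|^2\leq C\int_B\chi^2|\nabla\varphi|^2 .
\]
The last step is the ordinary Poincar\'e inequality in $B'$, where $\chi>1/10$. Finally, $\|Q\varphi\|\leq\|\varphi\|$.
\end{proof}

\begin{lemma}[The second square]\label{lem:kinetic}
There is a universal $b>0$ such that, for all $u\in H^1(B)$ with $\int_Bu=0$ and all $\eta\in H^2(B)$,
\begin{equation}\label{eq:kinetic}
\int_Bw\big(|\nabla u|^2-2u\Delta\eta+|\nabla\eta|^2\big)\geq b\|u\|^2-C\|\eta\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the left side and put $\varphi=u+\eta$. We integrate by parts twice, using in the second step the identity $2u\nabla\eta=\nabla(2u\eta+\eta^2)-2\eta\nabla\varphi$. There are no boundary terms, because $w$ and $\nabla w$ vanish on $\partial B$. Thus
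\begin{align*}
T&=\int_B\big(w|\nabla\varphi|^2+2u\nabla\eta\cdot\nabla w\big)\\
&=\int_B\big(w|\nabla\varphi|^2-2\eta\nabla\varphi\cdot\nabla w-(2u\eta+\eta^2)\Delta w\big)\\
&\geq\frac12\int_Bw|\nabla\varphi|^2-C\|u\|\|\eta\|-C\|\eta\|^2,
\end{align*}
where the inequality uses \eqref{eq:w} and Cauchy--Schwarz. Since $u=Q\varphi-Q\eta$, Lemma~\ref{lem:gap} gives
\[
\|u\|^2\leq C\int_Bw|\nabla\varphi|^2+2\|\eta\|^2 .
\]
Therefore $T\geq2b\|u\|^2-C\|u\|\|\eta\|-C\|\eta\|^2$ for a universal $b>0$, which implies \eqref{eq:kinetic}.
\end{proof}

\section{Estimating the energy}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
The case $n=0$ is trivial. Let $n\geq1$ and $na\leq\eps\leq1$. The constants below do not depend on $\eps$. Take $\Psi,u,q,\eta$ as in \eqref{eq:eta}. By symmetry, and since $\nabla_1\Psi=\nabla_1u$,
\[
\frac{\cE_n(\Psi)}n=\int_{B^n}w_1|\nabla_1u|^2+\frac12\sum_{j=2}^n\int_{B^n}w_1v_{1j}\Psi^2-\rho\langle\Psi,W_1\Psi\rangle .
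\]
For almost every $(x_2,\dots,x_n)$, the functions $u$ and $\eta$ of $x_1$ satisfy the hypotheses of Lemma~\ref{lem:kinetic}, because $P_1u=0$ and $\omega\in H^2_{\rm loc}$. Integrating \eqref{eq:kinetic} over these variables and applying Lemma~\ref{lem:eta}, we get
\[
\int_{B^n}w_1\big(|\nabla_1u|^2-2u\Delta_1\eta\big)\geq(b-Cn^2a^2)q^2-(n-1)\int|\nabla\omega|^2-Cna^2 .
\]
Combine this with Lemma~\ref{lem:potential}. By \eqref{eq:4pia}, the terms $\int|\nabla\omega|^2$ and $\frac12\int vf^2$ add up to $4\pi a$, so
\begin{align}
\frac{\cE_n(\Psi)}n&\geq(b-Cna-Cn^2a^2)q^2+(n-1-\rho)\langle\Psi,W_1\Psi\rangle-4\pi a(n-1)-Cna^2\nonumber\\
&\geq\frac b2q^2+(n-\rho)\langle\Psi,W_1\Psi\rangle-4\pi an-Ca .\label{eq:near}
\end{align}
In the second line we took $\eps$ small and used $W\leq Ca$.

Since $P_1(W_1-\lambda)P_1=0$ and $|W-\lambda|\leq Ca$, we have $|\langle\Psi,W_1\Psi\rangle-\lambda|\leq Caq$. Minimizing over $q$ and then using \eqref{eq:W}, we find
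\begin{align*}
\frac b2q^2+(n-\rho)\langle\Psi,W_1\Psi\rangle&\geq(n-\rho)\lambda-Ca^2(n-\rho)^2\\
&\geq8\pi a(n-\rho)-CanR^3-Ca^2(n-\rho)^2 .
\end{align*}
Insert this in \eqref{eq:near} and multiply by $n$. As $2n(n-\rho)-n^2=(n-\rho)^2-\rho^2$, the result is
\[
\cE_n(\Psi)\geq(4\pi-Cna)\,a(n-\rho)^2-4\pi a\rho^2-Ca(n+n^2R^3).
\]
For small enough $\eps$ we have $Cna\leq2\pi$, and \eqref{eq:ball} follows.
\end{proof}

\end{document}
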